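\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ass}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\tg}{\tilde g}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Optimal estimates for the inverse mean curvature flow]{Optimal estimates for the inverse mean curvature flow in warped cylinders}
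\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inverse mean curvature flow, warped products, asymptotic behavior}

\begin{abstract}
We study the inverse mean curvature flow of mean convex graphs in a warped cylinder with metric $dr^2+\vt^2(r)\s$, $\vt'>0$, over an arbitrary closed manifold. The condition $\vt''\geq0$, known to be sufficient for long time existence, is shown to be necessary. Under this condition alone we characterize the spaces in which all rescaled leaves become round in $L^2$. If in addition $\vt\vt''/\vt'^2$ is bounded, we prove decay estimates for the gradient and the second fundamental form with an explicit rate, which is attained in every such space. They require no pinching, no bound on $\vt'''$ and no curvature condition on the base. The bound on $\vt\vt''/\vt'^2$ cannot be replaced by any majorant tending to infinity.
\end{abstract}

\maketitle
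\tableofcontents

\section{Introduction}

The subject of this paper is the inverse mean curvature flow (IMCF)
\begin{equation}\label{flow}
\dot x=\frac1H\nu
\end{equation}
in a warped cylinder
\[
N=[R_0,\infty)\times S_0,\qquad \bar g=dr^2+\vt^2(r)\s .
\]
Throughout, $(S_0,\s)$ is a closed connected Riemannian manifold of dimension $n\geq2$, the function $\vt$ is smooth and positive, and $\vt'>0$ on $(R_0,\infty)$. A hypersurface $M_0$ in the interior of $N$ is called \emph{admissible} if it is a smooth graph over $S_0$ and $H>0$ for the normal with $\bar g(\nu,\del_r)>0$.

In Euclidean space, Gerhardt \cite{G90} and Urbas \cite{U} proved that the flow of an admissible hypersurface exists forever and becomes round after rescaling. The hyperbolic space was treated in \cite{Ding,G11}, and spaces of Schwarzschild type in \cite{BHW,CLZ,LW,Lu}. In the hyperbolic setting the rescaled limit need not be round \cite{HW,Neves}. Precise asymptotics are what makes the flow useful for geometric inequalities, as in \cite{BHW}.

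Our starting point is the work of Scheuer \cite[Thm.~1.4]{S17} on the case $S_0=\mathbb S^n$. He proved long time existence for $\vt''\geq0$. Under the further conditions
\begin{equation}\label{old}
\vt''\vt\leq c_1\vt'^2\leq c_2(\vt''\vt+1),\qquad \Big|\frac{\vt'''}{\vt'}\Big|\leq c\,\frac{\vt''}{\vt}
\end{equation}
he obtained the estimate
\begin{equation}\label{oldrate}
\Big|h^i_j-\frac{\vt'}{\vt}\delta^i_j\Big|\leq\frac{ct}{\vt'}e^{-\frac tn},
\end{equation}
and he removed the factor $t$ when the sectional curvatures of $N$ become pinched fast enough. In \cite[Sec.~5]{S17} he asked whether this factor can be removed without pinching, and suspected that it cannot. He also asked for $C^\infty$-bounds on the rescaled leaves.

Long time existence for $\vt''\geq0$ has since been extended to arbitrary bases by Zhou \cite[Thm.~3.1]{Zhou} and Scheuer \cite{S19}. Convergence for bounded $\vt'$ and bases of positive Ricci curvature was studied in \cite{Mullins,Zhou}. The most general umbilicity estimate that we know of is \cite[Thm.~1.3]{S19}, which also covers other speeds. For the IMCF it assumes that $\s$ has non-negative sectional curvature, that $\vt\vt''/\vt'^2$ is bounded, and that $\vt'''$ satisfies a one-sided bound. If $\vt'$ is bounded, it requires $\Ric_\s>0$ and yields \eqref{oldrate} with $t$ replaced by an unspecified decaying exponential. If $\vt'$ is unbounded, it requires $\liminf\vt\vt''/\vt'^2>0$, and the factor $t$ remains.

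We use three assumptions. The first says that the radial curvature is non-positive.

\begin{ass}\label{assA}
There holds $\vt''\geq0$.
\end{ass}

For the decay estimates we keep only the first inequality of \eqref{old}.

\begin{ass}\label{assB}
For every $r_0>R_0$ there is a constant $\Lambda$ such that
\[
b:=\frac{\vt\vt''}{\vt'^2}\leq\Lambda\quad\text{on }[r_0,\infty).
\]
\end{ass}

The last assumption enters only the estimates of order three and higher.

\begin{ass}\label{assC}
For every $r_0>R_0$ and $k\geq1$ the function $\big(\frac{\vt}{\vt'}\frac d{dr}\big)^kb$ is bounded on $[r_0,\infty)$.
\end{ass}

We write the leaves as $M_t=\graph u(t,\cdot)$ and put
\[
\psi=\log\vt(u)-\frac tn,\qquad J(r)=\frac1n\int_{r_0}^r\frac{d\xi}{\vt(\xi)\vt'(\xi)},\qquad r_0=\min u(0,\cdot).
\]
The finiteness of $J(\infty)$ does not depend on $r_0$. Let $\lambda_1$ be the first positive eigenvalue of the Laplacian of $\s$. Our main result is the following.

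\begin{thm}\label{main}
(i) The flow of every admissible hypersurface exists smoothly for all times if and only if Assumption \ref{assA} holds. Indeed, if $R_0<r_0<r_1$ and $\vt''(r_0)<0$, then for some admissible $M_0\subset[r_0,r_1]\times S_0$ there is no smooth solution of \eqref{flow} on $\big[0,n\log\frac{\vt(r_1)}{\vt(r_0)}\big]$.

(ii) Let Assumption \ref{assA} hold. If $J(\infty)=\infty$, then for every admissible $M_0$
\[
\psi(t,\cdot)\to\frac1n\log\frac{|M_0|}{|S_0|}\quad\text{in }L^2(S_0).
\]
If $J(\infty)<\infty$, there is an admissible $M_0$ for which no sequence $\psi(t_k,\cdot)$, $t_k\to\infty$, converges to a constant in $L^2(S_0)$.

(iii) Let Assumptions \ref{assA} and \ref{assB} hold. For every admissible $M_0$ there is $c=c(N,M_0)$ such that, with norms taken in the induced metric,
\begin{align}
\|\nabla u\|&\leq\frac{c}{\vt'}\,e^{-\lambda_1J(u)},\label{maingrad}\\
\Big|h^i_j-\frac{\vt'}{\vt}\delta^i_j\Big|&\leq\frac{c}{\vt\vt'}\,e^{-\lambda_1J(u)}\label{maincurv}
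\end{align}
for all $t\geq0$. The functions $\psi(t,\cdot)$ are bounded in $C^2(S_0)$ and converge in $C^{1,\gamma}(S_0)$ for all $\gamma<1$. Under the additional Assumption \ref{assC} they converge in $C^\infty(S_0)$.
\end{thm}

The ``if'' part of (i) is the result of \cite{S17,S19,Zhou} quoted above. Since $\vt(u)$ is comparable to $e^{t/n}$, estimate \eqref{maincurv} contains \eqref{oldrate} without the factor $t$. This answers the first question of \cite{S17}, and the last statement of (iii) answers the second one under Assumption \ref{assC}. Both the rate and the hypothesis in (iii) are optimal in the following sense.

\begin{thm}\label{sharp}
(i) In every $N$ satisfying Assumptions \ref{assA} and \ref{assB} there are an admissible $M_0$ and $c_0>0$ such that for all $t\geq0$
\[
\sup_{M_t}\vt'e^{\lambda_1J(u)}\|\nabla u\|\geq c_0,\qquad
\sup_{M_t}\vt\vt'e^{\lambda_1J(u)}\Big|H-n\frac{\vt'}{\vt}\Big|\geq c_0 .
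\]
(ii) Let Assumption \ref{assA} hold and let $J(\infty)<\infty$. If the flow of every admissible $M_0$ satisfies \eqref{maincurv} with some $c=c(N,M_0)$, then
\begin{equation}\label{doubling}
\limsup_{r\to\infty}\frac{\vt'\big(\vt^{-1}(2\vt(r))\big)}{\vt'(r)}<\infty .
\end{equation}
\end{thm}

\begin{rem}
The logarithm of the quotient in \eqref{doubling} is the integral of $b$ with respect to $\rho=\log\vt$ over an interval of length $\log2$. Thus \eqref{doubling} is Assumption \ref{assB} in the mean.

It follows that this assumption cannot be relaxed to $b\leq\beta(r)$ for any function $\beta\geq1$ with $\beta\to\infty$. To see this, prescribe $b$ as a smooth function of $\rho\geq0$, and define $\vt$ by
\[
\vt=e^\rho,\qquad a=\exp\int_0^\rho b,\qquad r=R_0+\int_0^\rho\frac{e^\xi}{a(\xi)}\,d\xi,
\]
so that $\vt'=a$. Let $b=\frac12$ outside a sequence of disjoint intervals of length $3$. On the $k$-th interval let $\frac12\leq b\leq k$, with $b=k$ on the middle third. Prolonging a stretch on which $b=\frac12$ increases $r$ without bound. Hence $r\to\infty$ and $b\leq\beta(r)$ if the intervals are sparse enough. Since $a\geq e^{\rho/2}$, we have $J(\infty)<\infty$, while \eqref{doubling} fails.
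\end{rem}

\begin{rem}
For cones, $\vt=r$, the right hand side of \eqref{maincurv} is a multiple of $r^{-1-\lambda_1/n}$, whatever the curvature of $\s$. For $\vt=\sinh r$ it is comparable to $e^{-2r}$. For $\vt=r\sqrt{\log r}$ and large $R_0$, a case excluded in \cite{S17,S19}, it is comparable to $r^{-1}(\log r)^{-1-\lambda_1/n}$. That the leaves become round if $J(\infty)=\infty$ was shown in \cite{S17} for $S_0=\mathbb S^n$ under \eqref{old}.
\end{rem}

\begin{rem}
We never use the evolution equation of $h^i_j$, which contains $\vt'''$. Instead we estimate the derivative of the arrival time along the slices, whose equation contains neither $\vt''$ nor $\vt'''$. The full Hessian is then recovered by a first order maximum principle at fixed time.

The idea of differentiating only along the layers of a medium is borrowed from the theory of laminates \cite{CKV}. Dividing the speed by the support function, and the resulting divergence structure, appear in \cite{HI08}. Our auxiliary functions in Section \ref{LTE} are modelled on those of Korevaar \cite{Kor} and Tso \cite{Tso}. The obstruction behind Theorem \ref{main}(i) is the outward minimizing property from \cite{HI01}; for singularities of hypersurfaces that are not star-shaped see \cite{Harvie}.
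\end{rem}

\section{Setting and evolution equations}

\subsection*{Graphs in warped cylinders}
The symbols $D$, $\dv$, $\Delta$, $|\cdot|$ and indices on functions refer to $\s$, and integrals without a domain are taken over $(S_0,\s)$. The symbols $\nabla$, $\Delta_g$ and $\|\cdot\|$ refer to the induced metric. For $M_t=\graph u(t,\cdot)$ we set
\[
\p=\int_{r_0}^u\vt^{-1},\quad a=\vt'(u),\quad v=\sqrt{1+|D\p|^2},\quad \tg^{ij}=\s^{ij}-v^{-2}\p^i\p^j,
\]
and we evaluate $\vt$ and $b$ at $u$. Then $\|\nabla u\|=|D\p|/v$ and
\begin{equation}\label{psiphi}
D\psi=aD\p,\qquad Da=abD\psi,\qquad \psi_{ij}=a\p_{ij}+b\psi_i\psi_j .
\end{equation}
The second fundamental form is given by, cf.~\cite[Sec.~2]{S19},
\begin{equation}\label{h}
h^i_j=\frac1{v\vt}\big(a\delta^i_j-\tg^{ik}\p_{kj}\big),\qquad \vt H=\frac{na}v-\dv\frac{D\p}v .
\end{equation}
With the support function $s=\vt/v$ we define
\[
\om=Hs,\qquad y=\frac a{\vt H},\qquad \zeta=\frac a\om=vy .
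\]
For graphs, \eqref{flow} is equivalent to $\del_tu=v/H$, that is, to
\begin{equation}\label{scalar}
\p_t=\frac1\om,\qquad v^2\om=na-\tg^{ij}\p_{ij}.
\end{equation}
Since $na-\om=\tg^{ij}\p_{ij}+\om|D\p|^2$, we obtain from \eqref{psiphi}
\begin{equation}\label{psieq}
\psi_t=\zeta-\frac1n=\frac{\zeta}{na^2}\Big(\tg^{ij}\psi_{ij}+\big(\zeta^{-1}-bv^{-2}\big)|D\psi|^2\Big).
\end{equation}

\subsection*{Evolution equations on the leaves}
In the parametrization \eqref{flow} let $\mc L=\frac d{dt}-H^{-2}\Delta_g$. The following equations are standard, cf.~\cite[Sec.~2]{S17} and \cite[Sec.~3.1]{Zhou}:
\begin{align*}
\mc LH^{-1}&=H^{-3}\big(\|A\|^2+\overline{\Ric}(\nu,\nu)\big),\\
\mc Ls&=H^{-2}\big(\|A\|^2s-\overline{\Ric}(\nu,\vt\nabla u)\big),\\
\mc Lu&=\frac2{vH}-\frac{a}{\vt H^2}\big(n-\|\nabla u\|^2\big).
\end{align*}
We insert the Ricci tensor $\overline{\Ric}=\Ric_\s-(\vt\vt''+(n-1)\vt'^2)\s-n\frac{\vt''}\vt dr^2$. With a $\s$-unit vector $e$ parallel to $D\p$ this gives
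\begin{align}
\frac{\mc Ls}s&=\frac{\|A\|^2}{H^2}+y^2\|\nabla u\|^2\Big((n-1)(b-1)+\frac{\Ric_\s(e,e)}{a^2}\Big),\label{evs}\\
\mc L\psi&=\frac{2y}v-ny^2-\frac1n+(2-b)y^2\|\nabla u\|^2 .\label{evpsi}
\end{align}
The operator $\mc P=\mc L-2H^{-2}g(\nabla\log s,\nabla\,\cdot\,)$ satisfies
\begin{equation}\label{quot}
\mc P\Big(\frac fs\Big)=\frac1s\Big(\mc Lf-f\,\frac{\mc Ls}s\Big).
\end{equation}
Taking $f=H^{-1}$ and using $\overline{\Ric}(\nu,\vt\del_r)=-n\vt''/v$, we find
\begin{equation}\label{evz}
\mc P\om^{-1}=-nby^2\om^{-1}.
\end{equation}

\subsection*{Evolution equations on the base}
Our central quantity is the one-form
\[
\chi=\om D\p=\zeta^{-1}D\psi .
\]
Up to sign it is the derivative, along the slices, of the time at which the flow reaches a given point.

\begin{lemma}\label{evchi}
Let $G^{ij}=(v\om)^{-2}\tg^{ij}$. Then
\begin{align}
\om_t&=D_i(G^{ij}\om_j)+B^j\om_j+nby^2\om,\label{omeq}\\
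\chi_t&=D_i(G^{ij}D_j\chi)+B^jD_j\chi+\mc R(\chi),\label{chieq}
\end{align}
where the vector field $B$ and the endomorphism $\mc R$ satisfy
\[
|B|\leq c(n)\,\om^{-2}|D\p|\big(\om+|D^2\p|\big),\qquad |\mc R|\leq c(\s)\,\om^{-2}.
\]
\end{lemma}

\begin{proof}
Put
\[
L=\del_t-G^{ij}D_iD_j-B_0^kD_k,\qquad B_0^k=\frac1{(v\om)^2}\Big(2\om\p^k+\frac{\del\tg^{ij}}{\del\p_k}\p_{ij}\Big).
\]
Differentiating \eqref{scalar} in time and in space gives
\[
L\p_t=-nby^2\p_t,\qquad LD\p=-nby^2D\p+\mc R(D\p),
\]
where $\mc R$ is a contraction of $G$ with the curvature tensor of $\s$. For the quotients $\chi=D\p/\p_t$ and $\om=1/\p_t$ it follows that
\[
L\chi=-2G^{ij}\frac{\om_i}\om D_j\chi+\mc R(\chi),\qquad L\om=-2G^{ij}\frac{\om_i}\om\om_j+nby^2\om .
\]
Since $D_iG^{ij}=-2G^{ij}\om_i/\om+\om^{-2}D_i(v^{-2}\tg^{ij})$, the claim holds with $B^j=B_0^j-\om^{-2}D_i(v^{-2}\tg^{ij})$.
\end{proof}

\begin{lemma}\label{conslaw}
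There hold
\begin{align}
\del_t(e^{n\psi}v)&=\dv\Big(e^{n\psi}\frac yaD\p\Big),\label{cons1}\\
\frac d{dt}\int v=\int(v-ny),&\qquad\frac d{dt}\int(v+n\psi)=\int(v-1)(1+ny).\label{cons2}
\end{align}
In particular $\int e^{n\psi}v=|M_0|$ for all $t$.
\end{lemma}

\begin{proof}
We have $\p_t/v=y/a$, so \eqref{h} yields
\[
v_t=v^{-1}\s(D\p,D\p_t)=\dv\Big(\frac yaD\p\Big)+v-ny .
\]
Combine this with $n\psi_t=nvy-1$ and $D\psi=aD\p$.
\end{proof}

\section{Long time existence}\label{LTE}

\subsection*{Barriers}
At a spatial maximum of $\psi$ we have $\om\geq na$, hence $\psi_t\leq0$. At a minimum the inequalities are reversed. Therefore
\begin{equation}\label{barrier}
\max\psi(t,\cdot)\text{ is non-increasing and }\min\psi(t,\cdot)\text{ is non-decreasing.}
\end{equation}
This uses only $\vt'>0$.

Under Assumption \ref{assA} the flow exists for all times and consists of admissible graphs \cite[Thm.~3.1]{Zhou}. We then put $t_*=n\osc\psi(0,\cdot)$ and
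\[
\Theta(t)=\vt^{-1}\big(\vt(r_0)e^{\frac tn}\big),\quad \alpha(t)=\vt'(\Theta(t)),\quad \tau(t)=\int_0^t(n\alpha)^{-2}=J(\Theta(t)).
\]
The function $\alpha$ is non-decreasing, and \eqref{barrier} gives $\Theta(t)\leq u\leq\Theta(t+t_*)$. Hence
\begin{equation}\label{compare}
\alpha(t)\leq a\leq\alpha(t+t_*),\qquad 0\leq J(u)-\tau(t)\leq\tau(t_*).
\end{equation}
Under Assumption \ref{assB} we also have $\alpha'\leq\frac\Lambda n\alpha$, so that $a\leq c\alpha$.

From now on $c$ denotes large constants which do not depend on $t$. In the a priori estimates they depend only on $N$, on a compact subinterval of $(R_0,\infty)$ containing the range of $u(0,\cdot)$, and on upper bounds for $1/H$ on $M_0$ and for $\|u(t,\cdot)\|_{C^3}$, $0\leq t\leq2$.

\subsection*{Gradient and speed estimates}

\begin{lemma}\label{gradbound}
Let Assumption \ref{assA} hold. There is $k\geq1$, depending only on $n$, $\s$ and a positive lower bound for $\vt'(r_0)$, such that $W=ve^{(k-1)\psi}$ satisfies
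\begin{equation}\label{W}
\mc PW\leq-\frac kn(1-ny)^2W .
\end{equation}
In particular $v\leq e^{(k-1)\osc\psi(0,\cdot)}\max_{M_0}v$ for all times.
\end{lemma}

\begin{proof}
We have $W=e^{k\psi+t/n}/s$ and $\|\nabla\psi\|^2/H^2=y^2\|\nabla u\|^2$, so \eqref{quot} gives
\[
\frac{\mc PW}W=k\mc L\psi+\frac1n-k^2y^2\|\nabla u\|^2-\frac{\mc Ls}s .
\]
Let $\Ric_\s\geq-K\s$ with $K\geq0$. Using \eqref{evs}, \eqref{evpsi}, $b\geq0$, $v\geq1$ and $\|A\|^2\geq H^2/n$, we obtain
\[
\frac{\mc PW}W\leq-\frac kn(1-ny)^2+y^2\|\nabla u\|^2\Big(2k-k^2+n-1+\frac K{\vt'(r_0)^2}\Big).
\]
The last bracket is negative for large $k$. The bound on $v$ follows from the maximum principle and \eqref{barrier}.
\end{proof}

\begin{lemma}\label{speed}
Under Assumptions \ref{assA} and \ref{assB} there holds $c^{-1}\alpha\leq\om\leq c\alpha$. Equivalently, $c^{-1}\leq\zeta\leq c$.
\end{lemma}

\begin{proof}
We know that $c^{-1}\leq W\leq c$. By \eqref{evz}, the function $z=\alpha/\om$ satisfies
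\[
-n\Lambda y^2z\leq\mc Pz\leq\frac\Lambda nz,\qquad c^{-1}y\leq z\leq cy .
\]
Let $W_1=2\sup W$ and $T<\infty$. Suppose that $z/(W_1-W)$ attains its maximum $Z$ over $[0,T]\times M_0$ at a positive time. At that point \eqref{W} gives
\[
0\leq\mc P\big(z-Z(W_1-W)\big)\leq Z\Big(\frac\Lambda nW_1-\frac kn(1-ny)^2W\Big).
\]
So $y\leq c$ there, and hence $Z\leq c$. Similarly, if $z/W$ attains its minimum $Z'$ at a positive time, then
\[
0\geq\mc P(z-Z'W)\geq Z'W\Big(\frac kn(1-ny)^2-n\Lambda y^2\Big).
\]
So $y\geq c^{-1}$ at that point, and $Z'\geq c^{-1}$.
\end{proof}

\subsection*{Necessity of the convexity condition}
The hypersurface in the next lemma consists of a slice carrying many thin columns. Their total perimeter is almost as large as mean convexity allows.

\begin{lemma}\label{nails}
Suppose that $\vt''<0$ on $[r_0,r_1]$, where $R_0<r_0<r_1$. Then there is an admissible $M_0\subset[r_0,r_1)\times S_0$ with $|M_0|>\vt(r_1)^n|S_0|$.
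\end{lemma}

\begin{proof}
We regard $a$ and $w=(\vt/\vt(r_0))^n$ as functions of $\p\in[0,\ell]$, where $\ell=\int_{r_0}^{r_1}\vt^{-1}$. Then $w'=naw$, $w(0)=1$, and $a$ is strictly decreasing. Hence $w(\ell)<1+na(0)\int_0^\ell w$. We can therefore choose $0<\beta<a(0)$, $\e\in(0,1)$ and $\eta\in C_c^\infty((0,1),[0,1])$ such that
\begin{equation}\label{gain}
w(\ell)<w_1:=1+(1-\e)^{n-1}n\beta\iota\int_0^\ell w,\qquad \iota=n\int_0^1\xi^{n-1}\eta(\xi)\,d\xi .
\end{equation}

\emph{Step 1: one column.} Let $B_R\subset S_0$ be a geodesic ball and $d$ the distance to its center. All error terms below refer to $R\to0$ and are uniform in the center. For small $R$ we have $\Delta d\geq\frac{n-1}d-1>0$. Consider $\p=f(d)$ with
\[
f(R)=0,\qquad f'=-\frac q{\sqrt{1-q^2}},\qquad 0\leq q<1 .
\]
By \eqref{h} its mean curvature is given by
\begin{equation}\label{Hq}
\vt H=na(f)\sqrt{1-q^2}+q'+q\Delta d .
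\end{equation}
The function
\[
q_1(d)=n\beta e^dd^{1-n}\int_d^R\xi^{n-1}\eta(\xi/R)\,d\xi
\]
vanishes near $R$, tends to infinity as $d\to0$, and satisfies
\[
q_1'+q_1\Delta d\geq-n\beta e^R\eta(d/R),\qquad q_1'\leq-\frac{q_1}{2d}.
\]
For $d/R\geq\min\operatorname{supp}\eta$ we have $q_1=O(R)$. Hence the unique $\delta$ with $q_1(\delta)=1$ satisfies $\delta^{n-1}=e^\delta\beta\iota R^n$, and $q_1\leq(\delta/d)^{1/2}$ for $d\geq\delta$.

For $\theta\in(\frac12,1)$ let $\Psi$ be smooth and concave, with $\Psi(\xi)=\xi$ on $[0,\frac12]$ and $\Psi=\theta$ on $[1,\infty)$. Let $\kappa$ be smooth and non-decreasing, with $\kappa(d)=0$ for $d\leq(1-\e)\delta$ and $\kappa(d)=1$ for $d\geq(1-\frac\e2)\delta$. Put $q=\kappa\Psi(q_1)$. Then $\p$ is smooth and vanishes near $\del B_R$, and
\[
f(\delta)\leq\int_\delta^R\Big(\frac\delta{\xi-\delta}\Big)^{\frac12}d\xi\leq2R .
\]
On $[0,\delta]$ we have $q=\theta\kappa$. Thus $f(0)-f(\delta)$ depends continuously on $\theta$, is at most $\delta$ for $\theta$ near $\frac12$, and tends to infinity as $\theta\to1$. We fix $\theta$ so that $f(0)-f(\delta)=\ell-3R$. Then $0\leq f<\ell$.

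Since $\xi\Psi'(\xi)\leq\Psi(\xi)$ and $0\leq\Psi'\leq1$, there holds
\[
q'+q\Delta d\geq\kappa\Psi'(q_1)\,(q_1'+q_1\Delta d)\geq-n\beta e^R\eta(d/R).
\]
So \eqref{Hq} is positive where $\eta(d/R)=0$. At all other points $q=O(R)$ and $f\leq2R$, and \eqref{Hq} is at least $na(0)-n\beta-o(1)>0$. The graph is therefore mean convex.

\emph{Step 2: the area.} Over the annulus $(1-\e)\delta\leq d\leq\delta$ the function $f$ takes all values in $[2R,\ell-3R]$. The spheres in this annulus have area at least $(1-o(1))(1-\e)^{n-1}n\beta\iota|B_R|$, and $|B_\delta|=o(|B_R|)$. We use $v\geq|D\p|$ and the coarea formula on the annulus, and $wv\geq1$ outside $B_\delta$. This gives
\[
\int_{B_R}w(\p)v\geq(w_1-o(1))|B_R| .
\]
Fix $w_2\in(w(\ell),w_1)$. By Vitali's covering theorem there are finitely many disjoint closed balls $B_i$, so small that $\int_{B_i}wv\geq w_2|B_i|$, with $w_2\sum|B_i|>w(\ell)|S_0|$. Place a column on each of them and let $\p=0$ elsewhere. The graph is admissible, and its area is $\vt(r_0)^n\int wv>\vt(r_1)^n|S_0|$.
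\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Only the second statement has to be proved. After decreasing $r_1$ we may take $M_0$ from Lemma \ref{nails}. Suppose that a smooth solution exists on $[0,T]$, $T=n\log\frac{\vt(r_1)}{\vt(r_0)}$. The right hand side of \eqref{evs} is bounded on this interval, so $s$ stays positive and the leaves remain graphs. Since $\del_tu>0$ and, by \eqref{barrier}, $u(T,\cdot)\geq r_1$, they foliate a region containing $U=\{u(0,\cdot)\leq r\leq r_1\}$. Their unit normals form a vector field on $U$ with divergence $H>0$. The divergence theorem yields $|M_0|\leq\vt(r_1)^n|S_0|$, a contradiction.
\end{proof}

\section{Long time behavior}

\subsection*{Roundness}
In this subsection we use only Assumption \ref{assA}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By \eqref{cons2}, \eqref{barrier} and Lemma \ref{gradbound}, the quantity $\int(v+n\psi)$ is non-decreasing and bounded, and
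\begin{equation}\label{energy}
\int_0^\infty\!\!\int(1+y)|D\p|^2\,dt\leq c .
\end{equation}
Here $c$ depends only on $n$, $\s$ and upper bounds for $v$ and $\osc\psi(0,\cdot)$. The non-negative function $t\mapsto\int(v-1)$ is integrable, and its derivative is bounded above by \eqref{cons2}. So it tends to zero. Consequently $\int\psi$ converges and $\int e^{n\psi}\to|M_0|$.

Let $J(\infty)=\infty$ and $k_0=\frac1n\log(|M_0|/|S_0|)$. We have $|D\psi|\leq\alpha(t+t_*)|D\p|$ and $\int_0^\infty\alpha(t+t_*)^{-2}dt=\infty$. Thus \eqref{energy} provides times $t_j\to\infty$ with $D\psi(t_j,\cdot)\to0$ in $L^2$. By the Poincar\'e inequality $\psi(t_j,\cdot)\to k_0$ in $L^2$. Hence $\int\psi\to k_0|S_0|$ as $t\to\infty$, and
\[
\int\big(e^{n(\psi-k_0)}-1-n(\psi-k_0)\big)\to0 .
\]
As $\psi$ is bounded, this is the claimed convergence.

Now let $J(\infty)<\infty$, which forces $\vt'\to\infty$. Choose disjoint closed balls $B_0,B_1\subset S_0$ and $\eta\in C^\infty(S_0,[0,1])$ with $\eta=0$ on $B_0$ and $\eta=1$ on $B_1$. For large $r_0$ define $r_1$ by $\vt(r_1)=e\vt(r_0)$, and let
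\[
\p(0,\cdot)=\ell\eta,\qquad \ell=\int_{r_0}^{r_1}\vt^{-1}\leq\frac1{\vt'(r_0)} .
\]
This graph is admissible by \eqref{scalar}, and $\tilde\psi=\psi-\log\vt(r_0)$ takes values in $[0,1]$. By Lemma \ref{gradbound}, the constant in \eqref{energy} is independent of $r_0$.

Let $\phi$ be smooth and supported in $B_0\cup B_1$, with $\int_{B_1}\phi=1=-\int_{B_0}\phi$. Then $P(t)=\int\phi e^{n\tilde\psi}v$ satisfies $P(0)=e^n-1$. Since $y\leq\zeta=\del_t\log\vt(u)$, we have $\int_0^\infty ya^{-2}dt\leq nJ(\infty)$ at each point of $S_0$. So \eqref{cons1}, \eqref{energy} and the Cauchy--Schwarz inequality give
\[
\int_0^\infty|P'|\,dt\leq c\int_0^\infty\!\!\int\frac ya|D\p|\,dt\leq c\Big(\int_{r_0}^\infty\frac{dr}{\vt\vt'}\Big)^{\frac12}.
\]
For large $r_0$ it follows that $P\geq1$ for all times. If $\psi(t_k,\cdot)$ converged to a constant in $L^2$, then $P(t_k)\to0$, because $v\to1$ in $L^1$ and $\int\phi=0$.
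\end{proof}

\subsection*{H\"older estimates}
In this and the next subsection Assumptions \ref{assA} and \ref{assB} are in force. We often use $\tau\in[0,\tau(\infty))$ as the time variable. Then \eqref{psieq} reads
\begin{equation}\label{psitau}
\psi_\tau=\mc A^{ij}\psi_{ij}+\mc B|D\psi|^2,\qquad \mc A^{ij}=n\zeta\frac{\alpha^2}{a^2}\tg^{ij},\quad \mc B=n\frac{\alpha^2}{a^2}\Big(1-\frac{\zeta b}{v^2}\Big).
\end{equation}
By Lemmas \ref{gradbound} and \ref{speed}, $\mc A$ is uniformly elliptic, and $\mc A$ and $\mc B$ are bounded.

\begin{lemma}\label{KS}
There are $\beta\in(0,1)$ and $\mu>0$ such that
\[
\|\psi(t,\cdot)\|_{C^\beta}\leq c,\qquad \osc\psi(t,\cdot)\leq ce^{-\mu\tau}\osc\psi(0,\cdot).
\]
\end{lemma}

\begin{proof}
Choose $k$ with $k\mc A^{ij}\geq|\mc B|\s^{ij}$. Let $\psi_-$ and $\psi_+$ be the infimum and supremum of $\psi$ on a space-time cylinder. There the functions $1-e^{-k(\psi-\psi_-)}$ and $1-e^{-k(\psi_+-\psi)}$ are non-negative supersolutions of $\del_\tau-\mc A^{ij}D_iD_j$. They are comparable to $\psi-\psi_-$ and $\psi_+-\psi$.

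The weak Harnack inequality of Krylov and Safonov \cite[Ch.~VII]{Lieb} bounds an $L^p$-mean of such a supersolution on an earlier subcylinder by a multiple of its infimum on a later one. Hence the oscillation of $\psi$ drops by a fixed factor on passing to a smaller cylinder. This gives the H\"older bound for $t\geq1$, and for $t\leq1$ it is trivial. Applying the inequality along chains in a fixed finite cover of $S_0$, we get $\osc\psi(\tau+1)\leq(1-c^{-1})\osc\psi(\tau)$ whenever $\tau+1<\tau(\infty)$. Together with \eqref{barrier} this proves the second claim.
\end{proof}

\begin{lemma}\label{coeff}
There is $\gamma\in(0,1)$ such that for $t\geq1$
\[
|D^2\p|\leq c\alpha,\qquad \|\zeta\|_{C^\gamma(S_0)}+\|D\p\|_{C^\gamma(S_0)}+\|a/\alpha\|_{C^\gamma(S_0)}\leq c .
\]
\end{lemma}

\begin{proof}
Fix $t_0\geq1$ and put $\alpha_0=\alpha(t_0)$, $\hat\s=\alpha_0^2\s$ and $\hat\p=\alpha_0\p$. Since $\alpha_0\geq\alpha(0)$, the metrics $\hat\s$ have uniformly bounded geometry. We work on $\hat\s$-balls of a small fixed radius and for $t\in[t_0-1,t_0]$, where $a$ and $\om$ are comparable to $\alpha_0$. We may decrease $\beta$ finitely many times.

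The $\hat\s$-gradient of $\hat\p$ has length $|D\p|\leq c$, and by \eqref{h}
\[
\dv_{\hat\s}\frac{\hat D\hat\p}{v}=\frac1{\alpha_0}\Big(\frac{na}v-v\om\Big)
\]
is bounded. At each time, the H\"older gradient estimate \cite[Thm.~13.1]{GT} bounds $\hat D\hat\p$ in $C^\beta$. The Calder\'on--Zygmund estimate \cite[Thm.~9.11]{GT} then bounds $\hat D^2\hat\p$ in $L^p$ for every $p<\infty$.

With respect to $\hat\s$, equation \eqref{omeq} for the bounded function $\om/\alpha_0$ is uniformly parabolic and its zero order term is bounded. Its drift is at most $c(1+|\hat D^2\hat\p|)$, hence bounded in $L^\infty_tL^p_x$. By the De Giorgi--Nash estimate \cite[Ch.~III, Thm.~10.1]{LSU}, $\om/\alpha_0$ is bounded in $C^\beta$ at time $t_0$. The function $a/\alpha_0$ is uniformly Lipschitz with respect to $\hat\s$ by \eqref{psiphi}. The elliptic Schauder estimate \cite[Thm.~6.2]{GT}, applied to the second equation in \eqref{scalar}, now bounds $\hat D\hat\p$ in $C^{1,\beta}$ at time $t_0$. In particular $|D^2\p|\leq c\alpha_0$.

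On our balls Lemma \ref{KS} gives $\osc\hat\p\leq\osc\psi\leq c\alpha_0^{-\beta}$. Interpolation between $C^0$ and $C^{2,\beta}$ yields $|D\p|+\alpha_0^{-1}|D^2\p|\leq c\alpha_0^{-\delta}$ for some $\delta>0$. By \eqref{scalar} also $|\zeta-\frac1n|\leq c\alpha_0^{-\delta}$. So for $f=\zeta$ or $f=D\p$, and points at $\s$-distance $d$,
\[
|f(x)-f(x')|\leq c\min\big\{\alpha_0^{-\delta},(\alpha_0d)^\beta\big\}\leq cd^\gamma,\qquad\gamma=\frac{\beta\delta}{\beta+\delta}.
\]
Finally, $a/\alpha$ is a uniformly Lipschitz function of $\psi$.
\end{proof}

\subsection*{Optimal decay estimates}
We need a linear gradient estimate in which no regularity in time is assumed. It is of a standard type, and we include the short proof.

\begin{lemma}\label{linear}
Let $0<\e\leq1$ and let $X$ be a smooth solution on $[0,\e^2]\times S_0$ of the equation for one-forms
\[
X_\tau=D_i(G^{ij}D_jX)+B^jD_jX+\mc R(X).
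\]
Suppose that $G$ is symmetric, $G^{ij}\geq K^{-1}\s^{ij}$, $\|G(\tau,\cdot)\|_{C^\gamma}\leq K$, $|B|\leq K/\e$ and $|\mc R|\leq K$. Then
\[
\sup|DX(\e^2,\cdot)|\leq c(K,\gamma,\s)\,\e^{-1}\sup|X| .
\]
\end{lemma}

\begin{proof}
Let $\sup|X|=1$ and $f(\tau)=1+\sup|DX(\tau,\cdot)|$. Take normal coordinates at any point, and a cut-off function $\eta$ of fixed size which equals $1$ near the origin. Each component $Y=\eta X_l$ satisfies in $\R^n$
\[
Y_\tau-G^{ij}(\tau,0)\del_i\del_jY=\del_iF^i+F_0,\qquad |F^i|\leq c|x|^\gamma f,\quad|F_0|\leq c\e^{-1}f .
\]
The fundamental solution of the left hand side is the Gaussian with covariance $2\int_\xi^\tau G(\cdot,0)$, and this matrix is comparable to $(\tau-\xi)\delta^{ij}$. Let $\tau_0=(1-\theta)\e^2$ with $0<\theta<1$. We differentiate Duhamel's formula at the origin and take the supremum over all centers. This gives
\[
f(\tau)\leq\frac c{\sqrt{\tau-\tau_0}}+c\int_{\tau_0}^\tau\Big((\tau-\xi)^{\frac\gamma2-1}+\e^{-1}(\tau-\xi)^{-\frac12}\Big)f(\xi)\,d\xi .
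\]
Thus $Q=\sup_{\tau_0<\tau\leq\e^2}\sqrt{\tau-\tau_0}\,f(\tau)$ satisfies $Q\leq c+c(\theta^{\gamma/2}+\theta^{1/2})Q$. Choose $\theta$ small.
\end{proof}

Fix $\e_0\in(0,1]$ with $\e_0^2\leq\tau(2)-\tau(1)$, and define
\[
m(t)=\sup_{S_0}\big(|\chi|+|D\chi|\big),\qquad m_0=\sup_{0\leq t\leq2}m(t).
\]

\begin{prop}\label{chibound}
There holds $m\leq c$, and for $t\geq2$
\begin{equation}\label{mest}
m(\tau)\leq c\sup_{[\tau-\e_0^2,\tau]\times S_0}|\chi| .
\end{equation}
\end{prop}

\begin{proof}
In the time variable $\tau$, the coefficients of \eqref{chieq} are multiplied by $(n\alpha)^2$. Let $t\geq1$. By Lemma \ref{coeff} the new leading coefficient $(n\zeta\alpha/av)^2\tg^{ij}$ is uniformly elliptic and bounded in $C^\gamma(S_0)$. The zero order term is bounded, and the drift is at most $c\alpha|D\p|\leq c|\chi|$.

Let $E$ be the maximum of $|\chi|$ on $[0,T]\times S_0$, attained at $(t_0,x_0)$. In order to bound $E$ we may assume $t_0\geq2$ and $E\geq1/\e_0$. Lemma \ref{linear} with $\e=1/E$ gives $|D\chi(t_0,\cdot)|\leq c_1E^2$. Follow the unit speed geodesic from $x_0$ in the direction of $\chi$ for the length $(2c_1E)^{-1}$. Along it the tangential component of $\chi$ is at least $E/2$. Since $D\psi=\zeta\chi$, the function $\psi$ increases by at least $c^{-1}$ on this segment. Lemma \ref{KS} implies $c^{-1}\leq cE^{-\beta}$, so $E\leq c$.

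Now the drift is bounded, and Lemma \ref{linear} with $\e=\e_0$ gives \eqref{mest}.
\end{proof}

The next lemma converts this into a bound on the full Hessian.

\begin{lemma}\label{hessian}
For all $t\geq0$ there hold
\[
|\om-na|+|D\p|+|D^2\p|\leq\frac{cm}\alpha,\qquad|D\psi|+|D^2\psi|\leq cm .
\]
\end{lemma}

\begin{proof}
The first derivatives are bounded by Lemma \ref{speed}. We have
\begin{equation}\label{Dchi}
D_j\chi_i=\om\p_{ij}+\p_i\om_j .
\end{equation}
Contracting with $\tg^{ij}$ and using \eqref{scalar}, we get
\[
\om(na-\om)=\tg^{ij}D_j\chi_i+|\chi|^2-v^{-2}\p^j\om_j .
\]
Fix $t$. At a maximum or minimum of $\om-na$ we have $\om_j=nba^2\p_j$, so that $\p^j\om_j=nb|D\psi|^2$. At these points $\om|\om-na|\leq c(m+m^2)\leq cm$. Hence $|\om-na|\leq cm/\alpha$ everywhere, and
\[
|\tg^{ij}\p_{ij}|=\big|na-\om-\om|D\p|^2\big|\leq\frac{cm}\alpha .
\]
At a given point choose an orthonormal frame in which $\p_i=0$ for $i<n$. Then \eqref{Dchi} gives $|\p_{ij}|\leq m/\om$ for $i<n$ and all $j$. The remaining entry is controlled by $\tg^{ij}\p_{ij}=\sum_{i<n}\p_{ii}+v^{-2}\p_{nn}$. The bound for $D^2\psi$ follows from \eqref{psiphi}.
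\end{proof}

Let $\bar\psi(t)$ be the mean value of $\psi$, and let $\bar a(t)$ be the value of $\vt'$ on the slice $\log\vt=\bar\psi+\frac tn$. Put $\bar\tau=\int_0^t(n\bar a)^{-2}$. Since $\alpha(t)\leq\bar a(t)\leq\alpha(t+t_*)$, we have
\begin{equation}\label{taubar}
0\leq\tau-\bar\tau\leq\tau(t_*).
\end{equation}
Moreover $|\log(a/\bar a)|\leq\Lambda\osc\psi\leq cm$, and $|n\zeta-1|\leq cm$ by Lemma \ref{hessian}. Therefore \eqref{psieq} and \eqref{h} give
\begin{equation}\label{heat}
\psi_{\bar\tau}=\Delta\psi+O(m^2),\qquad a(\vt H-na)=-\Delta\psi+O(m^2).
\end{equation}

\begin{prop}\label{rate}
There holds $m\leq cm_0e^{-\lambda_1\tau}$.
\end{prop}

\begin{proof}
Let $Y=\|\psi-\bar\psi\|_{L^2}$. We first claim that for $0<\kappa\leq\lambda_1$
\begin{equation}\label{implication}
Y\leq cm_0e^{-\kappa\tau}\ \text{ for all }t\quad\Longrightarrow\quad m\leq cm_0e^{-\kappa\tau}\ \text{ for all }t .
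\end{equation}
By interpolation and Lemma \ref{hessian}, $|\chi|\leq c|D\psi|\leq\delta m+c_\delta Y$ for every $\delta>0$. Insert this into \eqref{mest}, multiply by $e^{\kappa\tau}$, and take the supremum over a compact time interval $[0,T]$. For small $\delta$ the term containing $m$ can be absorbed, which proves \eqref{implication}.

By Lemma \ref{KS} the hypothesis of \eqref{implication} holds for some $\kappa>0$. If it holds for $\kappa$, then \eqref{heat} and \eqref{taubar} yield
\[
\frac12\frac{d}{d\bar\tau}Y^2\leq-\lambda_1Y^2+cm_0^2e^{-2\kappa\bar\tau}Y .
\]
As $m_0\leq c$, it then holds for $\min\{\frac32\kappa,\lambda_1\}$. After finitely many steps we reach $\kappa=\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By \eqref{h} and Lemma \ref{hessian},
\[
\|\nabla u\|\leq\frac{cm}a,\qquad\Big|h^i_j-\frac a\vt\delta^i_j\Big|\leq\frac c\vt\big(a|D\p|^2+|D^2\p|\big)\leq\frac{cm}{\vt a}.
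\]
Proposition \ref{rate} and \eqref{compare} now give \eqref{maingrad} and \eqref{maincurv}. The function $\psi$ is bounded in $C^2$, and $|\psi_\tau|\leq ce^{-\lambda_1\tau}$ by \eqref{psitau}. So $\psi$ converges uniformly, and hence in $C^{1,\gamma}$ for every $\gamma<1$.

Suppose that Assumption \ref{assC} holds as well. We use the interior Schauder estimate in the following form \cite{Brandt}. If the coefficients and the right hand side of a linear uniformly parabolic equation are bounded in $C^\gamma$ with respect to $x$, uniformly in time, then a bounded solution is bounded in $C^{2,\gamma}$ with respect to $x$ on interior cylinders. No modulus of continuity in time is needed.

Now $b$ is a uniformly Lipschitz function of $\psi$. By Lemmas \ref{coeff} and \ref{hessian} the Schauder estimate applies to \eqref{psitau} and bounds $\psi(t,\cdot)$ in $C^{2,\gamma}$. Next we write \eqref{scalar} as
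\[
\psi_\tau=\frac{\alpha^2}{a^2}\cdot\frac{n\,(n|D\psi|^2+X)}{n-a^{-2}X},\qquad X=\Big(\s^{ij}-\frac{\psi^i\psi^j}{a^2+|D\psi|^2}\Big)(\psi_{ij}-b\psi_i\psi_j).
\]
The denominator equals $v^2/\zeta$ and is bounded below. As functions of $\psi$, the quantities $\alpha/a$, $a^{-2}$ and $b$ have bounded derivatives of all orders, uniformly in $\tau$. Along the solution, the right hand side therefore has bounded derivatives of all orders with respect to $(x,\psi,D\psi,D^2\psi)$, and its derivative with respect to $D^2\psi$ is uniformly positive definite. If $\psi$ is bounded in $C^{l+1,\gamma}$, $l\geq1$, we differentiate the equation $l$ times in local coordinates, and the Schauder estimate bounds $\psi$ in $C^{l+2,\gamma}$. Induction and interpolation give smooth convergence.
\end{proof}

\subsection*{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $-\Delta\phi=\lambda_1\phi$ and $\int\phi^2=1$. Fix $r_*>R_0$ and let $\psi(0,\cdot)=\log\vt(r_*)+\e\phi$. For small $\e>0$ this graph is admissible. The solution depends smoothly on its initial value for $t\in[0,2]$, and $\chi=0$ for $\e=0$. So $m_0\leq c\e$, and all the constants above are independent of $\e$.

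By \eqref{heat} and Proposition \ref{rate}, the function $P=\int\phi\psi$ satisfies
\[
P(0)=\e,\qquad\Big|\frac d{d\bar\tau}\big(e^{\lambda_1\bar\tau}P\big)\Big|\leq c\e^2e^{-\lambda_1\bar\tau}.
\]
Thus $P\geq\frac\e2e^{-\lambda_1\bar\tau}$ for small $\e$. On the other hand, \eqref{heat} gives
\[
\lambda_1P=\int\s(D\phi,D\psi)=\int\phi\,a(\vt H-na)+O\big(\e^2e^{-2\lambda_1\tau}\big).
\]
For small $\e$ both lower bounds follow, in view of \eqref{compare} and \eqref{taubar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Here Assumption \ref{assB} is not available. Take the solution from the second part of Theorem \ref{main}(ii). By Lemma \ref{gradbound}, $v$ is bounded. So \eqref{maincurv} and \eqref{h} imply $|D^2\p|\leq c(1+|D\psi|^2)/a$. Since $b\geq0$, it follows from \eqref{psiphi} that
\[
D^2\psi\geq-c_1(1+|D\psi|^2)\s .
\]
At a spatial maximum of $|D\psi|^2e^{2k\psi}$ we have $D^2\psi(D\psi,D\psi)=-k|D\psi|^4$. Taking $k=c_1+1$ we conclude that $|D\psi|\leq c$. Hence
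\[
\Big|\dv\frac{D\p}v\Big|+|\om-na|\leq\frac ca .
\]
As $a\to\infty$, we get $c^{-1}\leq\zeta\leq c$ and $|\psi_t|\leq c\alpha^{-2}$. The last bound is integrable in time, so $\psi$ converges uniformly. By the choice of the solution, the limit $\psi_\infty$ is not constant.

We now use $\rho=\log\vt$ as the radial coordinate and regard $a$ as a function of $\rho$. For large $\rho$ let $T(\rho,x)$ be the time at which the flow reaches $(\rho,x)$. Then $DT=-D\psi/\zeta$, and $\rho-T/n\to\psi_\infty$ uniformly as $\rho\to\infty$. By the Poincar\'e inequality, the smooth function
\[
\mc D(\rho)=\int\frac{|D\psi|^2}{v\zeta}\big(T(\rho,x),x\big)\,dx
\]
satisfies $c^{-1}\leq\mc D\leq c$ for large $\rho$. Let $\eta$ be a test function supported at large values of $\rho$. Integrating by parts and substituting $dt=d\rho/\zeta$, we obtain
\[
\Big|\int_\R\eta'\frac{\mc D}a\,d\rho\Big|=\Big|\int_0^\infty\!\!\int\eta\big(\log\vt(u)\big)\dv\frac{D\p}v\,dt\Big|\leq c\int_\R\frac{|\eta|}a\,d\rho .
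\]
Thus $|(\mc D/a)'|\leq c/a\leq c\mc D/a$, so $\log a-\log\mc D$ is Lipschitz for large $\rho$. Since $\log\mc D$ is bounded, \eqref{doubling} follows.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{main}(i) is local in $r$. It therefore also produces star-shaped mean convex hypersurfaces in an open hemisphere which are $C^0$-close to a geodesic sphere and whose flow becomes singular after an arbitrarily short time.

We have not characterized exactly the warping functions for which \eqref{maincurv} holds. If $J(\infty)<\infty$, a pointwise bound on $b$ is sufficient and a bound in the mean is necessary, which leaves open the case where $b$ has high and narrow peaks. If $J(\infty)=\infty$, we have no necessary condition. Likewise, without Assumption \ref{assB} the convergence in Theorem \ref{main}(ii) is proved only in $L^2$.

Finally, Lemmas \ref{evchi} and \ref{conslaw} rely on the divergence structure of the mean curvature. It would be interesting to know whether \eqref{maincurv} holds for the other $1$-homogeneous curvature functions considered in \cite{S19}.

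\end{document}
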